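\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\mv}{\mathfrak v}
\newcommand{\z}{\mathfrak z}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Global Schr\"odinger maximal estimates]{Sharp global estimates for the Schr\"odinger maximal function on Damek--Ricci spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S^*$ be the Schr\"odinger maximal function on a Damek--Ricci space $\cS$ of dimension $n$. We find all pairs $(q,\alpha)$, end-points included, for which
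\[
\|S^*f\|_{L^q(\cS)}\le C\,\|f\|_{H^\alpha(\cS)}
\]
holds for radial $f$. This extends a theorem of Dewan and Ray from balls to the whole space. We then drop radiality. For arbitrary data, the estimate with $q=2$ holds exactly when $\alpha\ge1/2$, in every dimension, whereas the threshold on $\R^n$ is $n/(n+1)$. The whole radial description remains valid for arbitrary data when $\alpha$ exceeds an explicit number smaller than $n/(n+2)$. For $q>2$, local estimates imply estimates that are global in space and time, with an arbitrarily small loss of regularity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $\tilde S_tf$ denote the solution of $i\partial_tu=\Delta_0u$ with initial data $f$, where $\Delta_0$ is the Laplacian on $\R^n$. Carleson asked for which $\alpha$ the condition $f\in H^\alpha(\R^n)$ forces $\tilde S_tf\to f$ almost everywhere as $t\to0$. The critical index is $n/(2n+2)$, by \cite{C,DK} for $n=1$ and by \cite{Bourgain,DGL,DZ} for $n\ge2$. The positive results come from bounds for $\tilde S^*f=\sup_{0<t<1}|\tilde S_tf|$ on balls. Bounds on the whole space need more regularity: by the transference principle of Rogers \cite{Rogers}, the estimate
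\begin{equation}\label{euclid}
\|\tilde S^*f\|_{L^2(\R^n)}\le C\|f\|_{H^\alpha(\R^n)}
\end{equation}
is true for $\alpha>n/(n+1)$ and false for $\alpha<n/(n+1)$. For radial data the local and global indices are $1/4$ and $1/2$, see \cite{Prestini,Sj94,Sj97}.

This article concerns the global problem on a Damek--Ricci space $\cS$ of dimension $n$. Let $\Delta$ be its Laplace--Beltrami operator, with spectrum $(-\infty,-\rho^2]$, and put $S_t=e^{-it\Delta}$. For $f\in H^\infty(\cS)=\bigcap_\alpha H^\alpha(\cS)$ we set
\[
S^*f(x)=\sup_{0<t<1/\rho^2}|S_tf(x)|,\qquad S^{**}f(x)=\sup_{t\in\R}|S_tf(x)|.
\]
After the work of Dewan \cite{Dewan}, the local problem for radial data was settled by Dewan and Ray.

\begin{thmA}[{\cite[Theorem 1.1]{DR}}]
Let $q\in[1,\infty]$ and $\alpha\ge0$. The estimate $\|S^*f\|_{L^q(B_R)}\le C_R\|f\|_{H^\alpha(\cS)}$ holds on the balls $B_R$ centered at the identity, for all radial $L^2$-Schwartz functions $f$, in exactly the following cases: $1/4\le\alpha<n/2$ and $q\le2n/(n-2\alpha)$; $\alpha=n/2$ and $q<\infty$; $\alpha>n/2$.
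\end{thmA}

Much less was known about the global estimate
\begin{equation}\label{global}
\|S^*f\|_{L^q(\cS)}\le C\|f\|_{H^\alpha(\cS)}.
\end{equation}
For radial data on $\mathbb H^3$, it is shown in \cite{DR} that \eqref{global} holds for $q=2$, $\alpha>1/2$, and fails for $q<2$. On a general $\cS$, that paper obtains a weak $L^2$ bound for radial data with $\alpha>1/2$, and asks for the strong one. Local results for other dispersive equations with radial data are in \cite{Dewan2,KS}. Wang and Zhang \cite{WZ} treated the local problem for arbitrary data on $\mathbb H^n$ with $\alpha>1/2$.

Our first result is the global form of Theorem A.

\begin{theorem}\label{radial}
Let $q\in[1,\infty]$ and $\alpha\ge0$, and consider \eqref{global} for radial $f\in H^\infty(\cS)$.
\begin{enumerate}
\item[(i)] For $\alpha<1/4$, it fails for every $q$.
\item[(ii)] For $1/4\le\alpha<1/2$, it holds if and only if $2<q\le2n/(n-2\alpha)$.
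\item[(iii)] For $1/2\le\alpha<n/2$, it holds if and only if $2\le q\le2n/(n-2\alpha)$.
\item[(iv)] For $\alpha=n/2$, it holds if and only if $2\le q<\infty$.
\item[(v)] For $\alpha>n/2$, it holds if and only if $2\le q\le\infty$.
\end{enumerate}
The same description applies to $S^{**}$, except that $q=2$ is always excluded. Each of $S^*$ and $S^{**}$ is bounded from radial $H^\alpha(\cS)$ to $L^{2,\infty}(\cS)$ if and only if $\alpha\ge1/4$.
\end{theorem}

Our main result removes the assumption of radiality. Put
\[
\beta_n=\frac{3n+1}{3n+3},\qquad \alpha_n=\frac{n\beta_n}{n+2\beta_n}=\frac{n(3n+1)}{3n^2+9n+2}<\frac n{n+2}.
\]

\begin{theorem}\label{general}
Consider arbitrary data $f\in H^\infty(\cS)$.
\begin{enumerate}
\item[(i)] The estimate $\|S^*f\|_{L^2(\cS)}\le C\|f\|_{H^\alpha(\cS)}$ holds if and only if $\alpha\ge1/2$.
\item[(ii)] The estimate $\|S^{**}f\|_{L^{2,\infty}(\cS)}\le C\|f\|_{H^\alpha(\cS)}$ holds for $\alpha>\beta_n/2$.
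\item[(iii)] For $\alpha>\alpha_n$, every assertion of Theorem \ref{radial} remains true.
\end{enumerate}
\end{theorem}

Thus, in contrast with \eqref{euclid}, the global $L^2$ index on $\cS$ depends neither on the dimension nor on radiality. We also obtain a substitute for Rogers' principle, in which the index is not doubled.

\begin{theorem}\label{transfer}
Let $2\le q\le\infty$, and suppose that $\|S^*f\|_{L^q(B_1)}\le C\|f\|_{H^\alpha(\cS)}$ for all $f\in H^\infty(\cS)$. Then for every $\alpha'>\alpha$ and all such $f$,
\[
\|S^{**}f\|_{L^q(\cS)}\le C'\|f\|_{H^{\alpha'}(\cS)},
\]
where $L^q$ is to be replaced by $L^{2,\infty}$ if $q=2$.
\end{theorem}

Expansions of spherical functions, the tool of \cite{DR}, serve us only for Theorem \ref{radial}. The other two theorems rest on a geometric observation. In horospherical coordinates a geodesic is almost vertical except near its highest point, so a wave of frequency $\Lambda$ should be one-dimensional except during a time $O(\Lambda^{-1}\log\Lambda)$. Accordingly, we write $S_tf$ as a sum of two terms. The first is an average, with a \emph{positive} kernel on each horosphere, of free waves on the line, and so it inherits their maximal estimates. The second is square integrable in space and time, and its maximal function is controlled by estimates on time intervals of length $1/\Lambda$. The use of such intervals, and their summation through a smoothing estimate, are borrowed from the theory of Strichartz estimates \cite{BGT,ST}.

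Some comments on the scope of these results are in order.
\begin{enumerate}
\item Part (iii) of Theorem \ref{general} cannot be extended to all $\alpha$. In fact $\alpha\ge1$ is the weakest lower bound that works in every dimension (Remark \ref{final}). We do not claim that $\alpha_n$ or $\beta_n$ is optimal, and we do not find the full range for arbitrary data when $q>2$ and $\alpha\le\alpha_n$. Theorem \ref{transfer} reduces that question, up to end-points, to the local one.
\item The point $(q,\alpha)=(2,1/2)$ needs an end-point estimate on the line, which we deduce from a theorem of Wu \cite{Wu}. For $\alpha>1/2$, the case $n=1$ of \eqref{euclid} can be used instead.
\item The proofs also apply to the real hyperbolic spaces $\mathbb H^n$, $n\ge2$, which correspond to $\mv=0$ below.
\end{enumerate}

Section 2 collects known facts and Section 3 contains the auxiliary lemmata. The positive and negative parts of Theorem \ref{radial} are proved in Sections 4 and 5, and Theorems \ref{general} and \ref{transfer} in Section 6. We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ when also $Y\lesssim X$.

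\section{Preliminaries}
\subsection{Fourier analysis on $\R^n$}
On the line one has
\begin{equation}\label{KR}
\Big\|\sup_{t\in\R}|\tilde S_tg|\Big\|_{L^{4,2}(\R)}\lesssim\|g\|_{H^{1/4}(\R)}.
\end{equation}
Indeed, by \cite{KR,KPV} the $TT^*$ kernel of the linearized operator on $\dot H^{1/4}$ is $O(|x-x'|^{-1/2})$, and convolution with $|x|^{-1/2}$ maps the Lorentz space $L^{4/3,2}$ to $L^{4,2}\subset L^4$.

Let $n/(n+1)<\sigma\le1$ and $T\Lambda^2\ge1$. Rescaling \eqref{euclid} gives
\begin{equation}\label{DZ}
\Big\|\sup_{0\le t\le T}|\tilde S_tg|\Big\|_{L^2(\R^n)}\lesssim(T\Lambda^2)^{\sigma/2}\big(\|g\|_2+\Lambda^{-1}\|\nabla g\|_2\big).
\end{equation}

Put $\cE h(x,t)=\int e^{i(x\eta+t\eta^2)}h(\eta)\,d\eta$. Given integers $1\le L\le K$, cut $[-1,1]$ into intervals $J$ of length $1/K$. For $h\in L^2[-1,1]$, let $\mathrm{Br}\,h(z)$ be the $L$-th largest of the numbers $|\cE(h\one_J)(z)|$. Then
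\begin{equation}\label{bn}
|\cE h|\le L\max_J|\cE(h\one_J)|+2K\,\mathrm{Br}\,h.
\end{equation}

\begin{lemma}[{\cite[Theorem 1.3, Proposition 2.2]{Wu}}]\label{wu}
Let $0<\varepsilon<10^{-3}$, $K\le R^{\varepsilon^4}$, $0<\varepsilon'<\log K/\log R$ and $L\ge R^{\varepsilon'}$. Let $X$ be a union of unit lattice squares in a disc of radius $R$, with $|X\cap B(z,r)|\lesssim r$ for all $z$ and all $r\ge1$. Then
\[
\|\mathrm{Br}\,h\|_{L^2(X)}\le C_{\varepsilon,\varepsilon'}R^\varepsilon|X|^{2/9}\|h\|_2.
\]
\end{lemma}

\subsection{Analysis on $\cS$}
Our references are \cite{ADY,APV11,APV15}. Let $N$ be an $H$-type group with Lie algebra $\mv\oplus\z$, where $\z$ is the center. Its dilations $\delta_a(X,Z)=(\sqrt aX,aZ)$ have Jacobian $a^{2\rho}$, where $2\rho=\frac12\dim\mv+\dim\z$. We write the points of $\cS=N\rtimes\R^+$ as $(y,e^r)$. The Riemannian measure is $e^{-2\rho r}\,dy\,dr$, and
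\begin{equation}\label{laplacian}
-\Delta=-\partial_r^2+2\rho\,\partial_r+e^r\cL_\mv+e^{2r}\cL_\z.
\end{equation}
Here $-\cL_\mv$ and $-\cL_\z$ are the sums of squares of orthonormal bases of $\mv$ and $\z$, viewed as left-invariant vector fields on $N$. The operators $\cL_\mv,\cL_\z$ are non-negative and self-adjoint, and their spectral resolutions commute. The heat operator
\[
P_r=\exp(-e^r\cL_\mv-e^{2r}\cL_\z)
\]
is convolution with $p_r(y)=e^{-2\rho r}p_0(\delta_{e^{-r}}y)$. The function $p_0$ is the sub-Laplacian heat kernel convolved with a Gaussian on the center, so it is a non-negative Schwartz function \cite{FS}.

Let $s$ be the distance to the identity. The radial density $A(s)$ satisfies $A(s)\ge s^{n-1}$ for all $s$, $A(s)\asymp s^{n-1}$ for $s\le1$, and $A(s)\asymp e^{2\rho s}$ for $s\ge1$. For radial $f$,
\begin{equation}\label{inversion}
S_tf(s)=C\int_0^\infty\varphi_\lambda(s)e^{it(\lambda^2+\rho^2)}\widehat f(\lambda)|{\bf c}(\lambda)|^{-2}d\lambda,
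\end{equation}
where the spherical functions and the ${\bf c}$-function obey
\begin{equation}\label{phi}
|\varphi_\lambda(s)|\lesssim(1+s)e^{-\rho s},\qquad|{\bf c}(\lambda)|^{-2}\asymp\lambda^2(1+\lambda)^{n-3}.
\end{equation}
Write ${\bf c}=|{\bf c}|e^{i\vartheta}$. Stirling's formula shows that $\vartheta'$ is bounded on $[1,\infty)$. With a suitable constant $C>0$, the function $\Psi_\lambda=C|{\bf c}(\lambda)|^{-1}A^{1/2}\varphi_\lambda$ satisfies
\begin{equation}\label{ode}
\Psi_\lambda''+\lambda^2\Psi_\lambda=U\Psi_\lambda,\qquad\Psi_\lambda(s)=\cos(\lambda s+\vartheta(\lambda))+o(1)\quad(s\to\infty).
\end{equation}
Here $U$ is a linear combination of $\sinh^{-2}(s/2)$ and $\sinh^{-2}s$, so $|U(s)|\lesssim s^{-2}$.

We set $\|f\|_{H^\alpha}=\|(-\Delta)^{\alpha/2}f\|_2$ and $\mathcal D=(-\Delta-\rho^2)^{1/2}$. Let $\Pi_1=\one_{[0,2)}(\mathcal D)$, and $\Pi_\Lambda=\one_{[\Lambda,2\Lambda)}(\mathcal D)$ for $\Lambda=2,4,8,\dots$. By \eqref{phi} the kernel of $S_t\Pi_\Lambda$ has $L^2$ norm $O(\Lambda^{n/2})$. Hence
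\begin{equation}\label{infty}
\|S^{**}\Pi_\Lambda f\|_\infty\lesssim\Lambda^{n/2}\|f\|_2.
\end{equation}
In particular $\sum_\Lambda S_t\Pi_\Lambda f$ converges uniformly for $f\in H^\infty$, and it is enough to prove our estimates when this sum is finite. We also need the dispersive estimate of \cite{APV11} (see \cite{AP} for $\mathbb H^n$):
\begin{equation}\label{dispersive}
\|S_t\|_{L^1\to L^\infty}\lesssim\max\{|t|^{-n/2},1\}.
\end{equation}
Finally, since $\cS$ has bounded geometry, we have, uniformly in $\Lambda\ge1$,
\begin{equation}\label{norm}
\|f\|_{(j,\Lambda)}:=\|(1-\Lambda^{-2}\Delta)^jf\|_2\asymp\sum_{m=0}^{2j}\Lambda^{-m}\|\nabla^mf\|_2.
\end{equation}
These norms are preserved by $S_t$, and $\|f\|_{H^\alpha}\le\Lambda^\alpha\|f\|_{(j,\Lambda)}$ if $0\le\alpha\le2j$.

\section{Auxiliary lemmata}
\subsection{Weak type bounds and short times}

\begin{lemma}\label{weak}
If $h\ge0$ and $M=\sup_{k\in\Z}\|h\|_{L^4(k,k+1)}$, then for all $\tau>0$,
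\[
\int_{\{s\in\R:\ e^{-\rho s}h(s)>\tau\}}e^{2\rho s}ds\lesssim M^2/\tau^2.
\]
\end{lemma}
\begin{proof}
Define $s_1$ by $e^{\rho s_1}=M/\tau$. The range $s\le s_1$ contributes $O(M^2/\tau^2)$. The rest contributes at most $\tau^{-4}\int_{s_1}^\infty e^{-2\rho s}h^4ds\lesssim\tau^{-4}M^4e^{-2\rho s_1}=M^2/\tau^2$.
\end{proof}

\begin{lemma}\label{interp}
Let $2<q_0<q<\infty$. Suppose that $\|S^{**}\Pi_\Lambda f\|_{L^{q_0,\infty}}\lesssim\Lambda^{n/2-n/q_0}\|f\|_2$ for all $\Lambda$ and all $f$. Then $\|S^{**}f\|_q\lesssim\|f\|_{H^{n/2-n/q}}$. The same is true within the class of radial functions.
\end{lemma}
\begin{proof}
Let $\ell^p_\alpha$ be the space of sequences $(f_\Lambda)$ with $(\Lambda^\alpha\|f_\Lambda\|_2)\in\ell^p$. The sublinear map $(f_\Lambda)\mapsto S^{**}(\sum\Pi_\Lambda f_\Lambda)$ sends $\ell^1_{n/2-n/q_0}$ to $L^{q_0,\infty}$ and, by \eqref{infty}, $\ell^1_{n/2}$ to $L^\infty$. By real interpolation \cite[Theorem 5.6.1]{BL}, it sends $\ell^2_{n/2-n/q}$ to $L^{q,2}\subset L^q$.
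\end{proof}

\begin{lemma}\label{short}
Let $\beta_n<\beta<1$, $\Lambda\ge1$ and $\Lambda^{-2}\le T\le\Lambda^{-1}$. Then for $f\in H^\infty(\cS)$,
\[
\Big\|\sup_{0\le t\le T}|S_tf|\Big\|_{L^2(\cS)}\lesssim(T\Lambda^2)^{\beta/2}\|f\|_{(2,\Lambda)}.
\]
\end{lemma}
\begin{proof}
Put $\sigma=(3\beta-1)/2$, so that $n/(n+1)<\sigma<\beta$. Suppose first that $T\le\Lambda^{-4/3}$. Let $\ell=\Lambda^{-1/3}$ and take a maximal $\ell$-separated set $\{x_k\}\subset\cS$. Choose cutoffs $\chi_k$ equal to $1$ on $B(x_k,\ell)$ and supported in $B(x_k,2\ell)$, with $|\nabla^m\chi_k|\lesssim\ell^{-m}$. In normal coordinates $\zeta$ at $x_k$, the second and first order coefficients of $\Delta-\Delta_0$ are $O(|\zeta|^2)$ and $O(|\zeta|)$. For $u=S_tf$,
\[
F_k:=(i\partial_t-\Delta_0)(\chi_ku)=(\Delta-\Delta_0)(\chi_ku)-[\Delta,\chi_k]u.
\]
Since $\ell^2\Lambda^2=\ell^{-1}\Lambda=\Lambda^{4/3}$, at each time
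\[
\|F_k\|_2+\Lambda^{-1}\|\nabla F_k\|_2\lesssim\Lambda^{4/3}\sum_{m\le3}\Lambda^{-m}\|\nabla^mu\|_{L^2(B(x_k,2\ell))}.
\]
We express $\chi_ku$ by the Euclidean Duhamel formula, apply \eqref{DZ} to $\chi_kf$ and to each $F_k(t)$, and take the $\ell^2$ norm in $k$. The balls have bounded overlap, so \eqref{norm} yields
\[
\Big\|\sup_{0\le t\le T}|u|\Big\|_2\lesssim(T\Lambda^2)^{\sigma/2}(1+T\Lambda^{4/3})\|f\|_{(2,\Lambda)},
\]
which suffices. If $T>\Lambda^{-4/3}$, we cover $[0,T]$ by $O(T\Lambda^{4/3})$ intervals of length $\Lambda^{-4/3}$ and add the squares of the resulting bounds. The total is a constant times $T\Lambda^{4/3+2\sigma/3}=T\Lambda^{1+\beta}\le(T\Lambda^2)^\beta$.
\end{proof}

\subsection{An end-point estimate on the line}
The next lemma is needed only at $(q,\alpha)=(2,1/2)$. A weak type analogue for concave phases was proved in \cite{CFL} by an entropy argument.

\begin{lemma}\label{line}
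We have $\|\tilde S^*g\|_{L^2(\R)}\lesssim\|g\|_{H^{1/2}(\R)}$.
\end{lemma}

We begin with two standard facts. For $R\ge1$, call a measure $\mu$ on $\R^2$ \emph{$R$-admissible} if it is supported in a horizontal strip of height $R$ and $\mu(B(z,r))\le r$ for all $z$ and $r\ge1$. Let $\chi$ be a smooth cutoff supported in $[-2,2]$. Then $|\cE\chi(z)|\lesssim(1+|z|)^{-1/2}$, and $|\cE\chi(x,t)|\lesssim|x|^{-4}$ when $|t|\le R$ and $|x|\ge8R$. So $TT^*$ and Schur's test give, for $R$-admissible $\mu$,
\begin{equation}\label{trace}
\int|\cE h|^2d\mu\lesssim R^{1/2}\|h\|_2^2,\qquad h\in L^2[-1,1].
\end{equation}

Next let $h$ be supported in an interval $J\subset[-\frac12,\frac12]$. There are functions $h^k$, $k\in\Z$, supported within distance $1/100$ of $J$, and numbers $b_k\ge\|h^k\|_2$, such that
\begin{equation}\label{loc}
\sum_kb_k^2\lesssim\|h\|_2^2,\qquad|\cE h-\cE h^k|\le R^{-3}b_k\ \text{ on }I_k\times[0,R],
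\end{equation}
where $I_k=[kR,(k+1)R]$. To see this, take $\chi=1$ on $J$, supported in that neighbourhood. Then $\cE h(\cdot,t)=\frac1{2\pi}\cE\chi(\cdot,t)*u_0$ with $u_0=\cE h(\cdot,0)$. Define $h^k$ by restricting $u_0$ to $|x-kR|\le9R$ in this formula, and let $b_k=C\sum_l(1+|k-l|)^{-4}\|u_0\|_{L^2(I_l)}$.

One step of the broad--narrow method of \cite{BG} now gives a bilinear gain over \eqref{trace}.

\begin{lemma}\label{bilinear}
There is $c\in(0,1/2)$ with the following property. If $\mu$ is $R$-admissible and $h_1,h_2$ are supported in subintervals of $[-\frac12,\frac12]$ at distance at least $1/8$, then
\[
\int|\cE h_1\,\cE h_2|\,d\mu\lesssim R^{1/2-c}\|h_1\|_2\|h_2\|_2.
\]
\end{lemma}
\begin{proof}
By \eqref{trace} we may take $R$ large. Translating $\mu$ amounts to modulating the $h_i$. So by \eqref{loc} we may assume that $\mu$ is supported in $[0,R]^2$, the $h_i$ now having norm $1$ and supports in $[-1,1]$ at distance at least $1/10$.

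Let $F=|\cE h_1\,\cE h_2|$. The product has bounded Fourier support, so for each unit lattice square $Q$,
\[
\sup_QF\lesssim\sum_{l\in\Z^2}(1+|l|)^{-3}\int_{Q+l}F.
\]
After another modulation, it suffices to bound $\sum_Q\mu(Q)\int_QF$. Order the squares so that those inside any dyadic square are consecutive. In this order, lay half-open intervals of lengths $\mu(Q)\le1$ end to end on the line. For $\theta\in[0,1)$, let $X_\theta$ be the union of the squares whose intervals meet $\theta+\Z$. A dyadic square of side $r$ contains at most $r+1$ of them, and
\[
\sum_Q\mu(Q)\int_QF=\int_0^1\Big(\int_{X_\theta}F\Big)d\theta.
\]
It remains to bound $\int_XF$ for $X$ as in Lemma \ref{wu}.

Take $\varepsilon=10^{-4}$, $K=\lfloor R^{\varepsilon^4}\rfloor$ and $L=\lceil R^{\varepsilon^4/8}\rceil$, and put $G_i^2=\sum_J|\cE(h_i\one_J)|^2$. By \eqref{bn},
\[
F\lesssim L^2G_1G_2+K\,\mathrm{Br}\,h_1\,|\cE h_2|+KL\,G_1\,\mathrm{Br}\,h_2.
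\]
By Lemma \ref{wu} and \eqref{trace}, the last two terms contribute $O(K^2R^{\varepsilon+2/9+1/4})=O(R^{0.48})$.

For the first term, let $u=\cE(h_1\one_J)\,\cE(h_2\one_{J'})$. Plancherel's theorem and the separation of the supports give $\|u\|_{L^2(\R^2)}\lesssim\|h_1\one_J\|_2\|h_2\one_{J'}\|_2$. The Fourier support of $u$ has diameter $O(1/K)$, so $|u|^2\lesssim|u|^2*K^{-2}(1+|\cdot|/K)^{-3}$. Hence $\int_X|u|^2\lesssim K^{-1}\|u\|_2^2$. Summing in $J,J'$ and using the Cauchy--Schwarz inequality, we get
\[
L^2\int_XG_1G_2\lesssim L^2K^{-1/2}|X|^{1/2}\lesssim R^{1/2-\varepsilon^4/4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{line}]
Fix a measurable function $t:\R\to[0,1]$. The frequencies $|\xi|\le1$ are covered by \eqref{trace}. By reflection and approximation, we may assume that $g=\sum_{j=0}^{j_0}g_j$, where $g_j$ has frequencies in $[2^j,2^{j+1})$. Put $u_j(x)=\tilde S_{t(x)}g_j(x)$, $a_j=2^{j/2}\|g_j\|_2$ and
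\[
d_j(x)=\min_{\ell=2,4,\dots,2^{j+1}}\frac1{2\ell}\big|\{x':|x'-x|\le\ell,\ 2^j|t(x')-t(x)|\le\ell\}\big|\in[0,1].
\]
In the first two steps $\Lambda=2^j$ and $0<\delta\le1$.

\medskip
\noindent\textbf{Step 1.} We show that
\begin{equation}\label{light}
\int_{\{d_j\le\delta\}}|u_j|^2\lesssim\delta^ca_j^2.
\end{equation}
For an interval $J$, let $g_J$ be the part of $g_j$ with frequencies in $J$, and $u_J(x)=\tilde S_{t(x)}g_J(x)$. Choose a dyadic integer $D_0\asymp\delta^{-1/2}$. For distinct dyadic intervals of equal length in $[\Lambda,2\Lambda)$, write $J\sim J'$ if they are not adjacent but their parents are. The Whitney decomposition, as in \cite{TVV}, and the Cauchy--Schwarz inequality give
\begin{equation}\label{whitney}
|u_j|^2\le3D_0\sum_{|J|=1}|u_J|^2+\sum_{\substack{D_0\le D\le\Lambda\\ D\text{ dyadic}}}\ \sum_{\substack{J\sim J'\\|J|=D}}|u_Ju_{J'}|.
\end{equation}

A pair $J\sim J'$ lies in some $[\xi_0,\xi_0+4D]$ with $\xi_0\in[\Lambda,2\Lambda]$. Substituting $\xi=\xi_0+8D\eta$, we find
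\[
|u_J(x)|=D^{1/2}|\cE h_J(\Phi(x))|,\qquad\Phi(x)=\big(8D(x+2\xi_0t(x)),\,64D^2t(x)\big),
\]
with $\|h_J\|_2\asymp\|g_J\|_2$, and likewise for $J'$. The preimage under $\Phi$ of a disc of radius $r$ has diameter at most $\Lambda D^{-2}r$. So the image of $D^2\Lambda^{-1}dx$ is $64D^2$-admissible, and Lemma \ref{bilinear} gives
\[
\int|u_Ju_{J'}|\lesssim\Lambda D^{-2c}\|g_J\|_2\|g_{J'}\|_2.
\]
The double sum in \eqref{whitney} therefore has integral $O(D_0^{-2c}a_j^2)$.

For $J=[k,k+1)$, Galilean invariance gives $|u_J(x)|^2\lesssim(|g_J|^2*w)(x+2kt(x))$, where $w(x)=(1+|x|)^{-2}$. Consider a set $Y=\{x:|x+2kt(x)-x_0|\le1\}$. Its diameter is $O(\Lambda)$, and $\Lambda|t(x)-t(x')|\le1+|x-x'|/2$ for $x,x'\in Y$. Hence each $x\in Y$ with $d_j(x)\le\delta$ is the center of an interval $I$ with $|I|\le4\Lambda$ and $|Y\cap I|\le\delta|I|$. Passing to a subcover of bounded overlap, we get $|Y\cap\{d_j\le\delta\}|\lesssim\delta\Lambda$, uniformly in $x_0$. Consequently $\int_{\{d_j\le\delta\}}|u_J|^2\lesssim\delta\Lambda\|g_J\|_2^2$. So the first term of \eqref{whitney} contributes $O(D_0\delta a_j^2)$, and \eqref{light} follows.

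\medskip
\noindent\textbf{Step 2.} Let $\nu_\delta(x)$ be the largest $i\le j_0$ with $d_i(x)>\delta$, or $-1$ if there is none. We show that
\begin{equation}\label{heavy}
\int_{\{\nu_\delta\ge j+m\}}|u_j|^2\lesssim\delta^{-1}2^{-m/2}a_j^2,\qquad0\le m\le j.
\end{equation}
If $\nu_\delta(x)\ge j+m$, the choice $\ell=2\Lambda$ in the definition of $d_{\nu_\delta(x)}(x)$ gives
\[
\big|\{x':|x'-x|\le2\Lambda,\ |t(x')-t(x)|\le2^{1-m}\}\big|>4\delta\Lambda.
\]
As $x$ runs over such points in an interval of length $4\Lambda$, at most $2/\delta$ of these sets can be disjoint. So the values $t(x)$ are covered by $O(1/\delta)$ intervals of length $2^{-m}$.

Put $R=16\Lambda^2$. Then $|u_j(x)|=\Lambda^{1/2}|\cE h(4\Lambda x,Rt(x))|$, with $h$ supported in $[\frac14,\frac12]$ and $\|h\|_2\asymp\|g_j\|_2$. Consider the image of $\Lambda\one_{\{\nu_\delta\ge j+m\}}dx$ under $x\mapsto(4\Lambda x,Rt(x))$. On each $I_k\times[0,R]$ it is a sum of $O(1/\delta)$ measures that are $2^{-m}R$-admissible. Thus \eqref{heavy} follows from \eqref{trace} and \eqref{loc}.

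\medskip
\noindent\textbf{Step 3.} By \eqref{light}, $u_j=0$ almost everywhere on $\{d_j=0\}$. For $\delta=\frac12,\frac14,\dots$, split $\{\delta<d_j\le2\delta\}$ into the parts $Y_{j,\delta,m}$ where $\nu_\delta=j+m$, for $0\le m<j$, and the part $Y_{j,\delta,j}$ where $\nu_\delta\ge2j$. A weighted geometric mean of \eqref{light} and \eqref{heavy} gives, for some $c'>0$,
\[
\|u_j\|_{L^2(Y_{j,\delta,m})}\lesssim(\delta2^{-m})^{c'}a_j,\qquad0\le m\le j.
\]
For fixed $\delta$ and $m$, the sets $Y_{j,\delta,m}$ with $j>m$ are disjoint. Therefore
\[
\Big\|\sum_ju_j\Big\|_2\lesssim\sum_{\delta,m}(\delta2^{-m})^{c'}\Big(\sum_ja_j^2\Big)^{1/2}+\sum_{\delta,j}(\delta2^{-j})^{c'}a_j\lesssim\|g\|_{H^{1/2}}.\qedhere
\]
\end{proof}

By the group property, Lemma \ref{line} holds for any bounded time interval.

\section{Boundedness of the maximal function for radial data}
We prove the positive assertions of Theorem \ref{radial}. The starting point is the bound
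\begin{equation}\label{cos}
|\Psi_\lambda(s)-\cos(\lambda s+\vartheta(\lambda))|\lesssim(1+\lambda s)^{-1},\qquad\lambda,s>0.
\end{equation}
If $\lambda s\le1$, then \eqref{phi} gives $|\Psi_\lambda(s)|\lesssim(\lambda s)^{(n-1)/2}$ for $\lambda\ge1$, and $|\Psi_\lambda(s)|\lesssim\lambda(1+s)$ for $\lambda\le1$. Both are $O(1)$. If $\lambda s\ge1$, we rewrite \eqref{ode} as
\[
\Psi_\lambda(s)=\cos(\lambda s+\vartheta)+\int_s^\infty\frac{\sin\lambda(s'-s)}\lambda U(s')\Psi_\lambda(s')\,ds'.
\]
Gronwall's inequality then bounds the left side of \eqref{cos} by $e^{C/(\lambda s)}-1\lesssim1/(\lambda s)$.

Let $f$ be radial and $g=\widehat f\,|{\bf c}|^{-1}$, so that $\|f\|_{H^\alpha}\asymp\|(1+\lambda)^\alpha g\|_{L^2(0,\infty)}$. By \eqref{inversion} and \eqref{cos},
\begin{equation}\label{split}
e^{-it\rho^2}A(s)^{1/2}S_tf(s)=Cv(t,s)+O(h(s)),
\end{equation}
where
\[
v(t,s)=\int_0^\infty\cos(\lambda s+\vartheta(\lambda))e^{it\lambda^2}g(\lambda)\,d\lambda,\qquad h(s)=\int_0^\infty\frac{|g(\lambda)|}{1+\lambda s}\,d\lambda.
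\]
The function $v$ is a free wave on the line, with $\|v(0,\cdot)\|_{H^\alpha(\R)}\asymp\|f\|_{H^\alpha}$. For $0<\gamma<1$, Young's inequality on $(\R^+,ds/s)$ with the kernel $x^\gamma/(1+x)$ gives
\[
\int_0^\infty s^{2\gamma-1}h(s)^2ds\lesssim\int_0^\infty\lambda^{1-2\gamma}|g(\lambda)|^2d\lambda.
\]
The case $\gamma=1/2$ and Lemma \ref{line} show that $\|S^*f\|_2\lesssim\|f\|_{H^{1/2}}$.

Since $h$ decreases, the case $\gamma=1/4$ bounds its $L^{4,2}$ norm. Together with \eqref{KR}, this shows that $W=A^{1/2}S^{**}f$ satisfies
\begin{equation}\label{W}
\|W\|_{L^{4,2}(0,\infty)}\lesssim\|f\|_{H^{1/4}}.
\end{equation}
Let $q_0=4n/(2n-1)\in(2,4)$, and note that $(n-1)(1-q_0/2)=q_0/4-1$. From $A(s)\ge s^{n-1}$ and the Hardy--Littlewood rearrangement inequality,
\[
\|S^{**}f\|_{q_0}^{q_0}\lesssim\int_0^\infty W^{q_0}s^{q_0/4-1}ds\lesssim\|W\|_{L^{4,q_0}}^{q_0}\lesssim\|f\|_{H^{1/4}}^{q_0}.
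\]
This is the estimate for $q=2n/(n-2\alpha)$ at $\alpha=1/4$. Lemma \ref{interp} extends it to $1/4<\alpha<n/2$, and \eqref{infty} gives $q=\infty$ for $\alpha>n/2$.

Outside $B_1$ we have $S^{**}f\lesssim e^{-\rho s}W$. Lemma \ref{weak} and \eqref{W}, with the $L^{q_0}$ bound on $B_1$, give
\[
\|S^{**}f\|_{L^{2,\infty}(\cS)}\lesssim\|f\|_{H^{1/4}}.
\]
The remaining cases follow from the nesting of the Sobolev spaces and the inclusion $L^{2,\infty}\cap L^{q_1}\subset L^q$ for $2<q\le q_1$. \qed

\section{Sharpness at the end-points}
A global estimate implies the local one, and $L^{2,\infty}(B_R)\subset L^1(B_R)$. So Theorem A gives the necessity of $\alpha\ge1/4$ and of the upper bounds on $q$ in Theorem \ref{radial}. The other negative assertions come from one family of examples.

Fix a non-zero $\phi\in C_c^\infty(-1,1)$ with $\phi\ge0$. For $\Lambda\ge2$ and $0<\varepsilon\le1$, let $f$ be the radial $L^2$-Schwartz function with $\widehat f(\lambda)={\bf c}(\lambda)\phi((\lambda-\Lambda)/\varepsilon)$ for $\lambda>0$. Then $\|f\|_{H^\alpha}\asymp\varepsilon^{1/2}\Lambda^\alpha$. At $t=s/(2\Lambda)$,
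\[
2v(t,s)=\int\Big(e^{-it\Lambda^2}e^{it(\lambda-\Lambda)^2}+e^{i(\lambda s+t\lambda^2)}e^{2i\vartheta(\lambda)}\Big)\phi\Big(\frac{\lambda-\Lambda}\varepsilon\Big)d\lambda.
\]
If $t\le\varepsilon^{-2}$, the first integral has modulus $\gtrsim\varepsilon$. The second is $O(1/s)$ by one integration by parts, because $\vartheta'$ is bounded. Also $h(s)\lesssim1/s$. Hence \eqref{split} gives
\[
A(s)^{1/2}|S_{s/(2\Lambda)}f(s)|\gtrsim\varepsilon,\qquad C/\varepsilon\le s\le2\Lambda/\varepsilon^2.
\]

\noindent\textbf{Case 1:} \emph{$S^*$ with $q\le2$.} Take $\varepsilon=1$ and $c=\min\{1,\rho^{-2}\}$. Then
\[
\|S^*f\|_q^q\gtrsim\int_C^{c\Lambda}A(s)^{1-q/2}ds.
\]
For $q=2$ this grows like $\Lambda$, so \eqref{global} requires $\alpha\ge1/2$. For $q<2$ it grows exponentially, so \eqref{global} fails for every $\alpha$.

\medskip
\noindent\textbf{Case 2:} \emph{$S^{**}$ with $q=2$.} Take $\Lambda=2$ and let $\varepsilon\to0$. Then $\|S^{**}f\|_2\gtrsim1$, while $\|f\|_{H^\alpha}\to0$ for every $\alpha$.

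\medskip
Since $S^*\le S^{**}$, Theorem \ref{radial} is proved. \qed

\section{Global estimates for arbitrary data}
\subsection{Separation of variables}
The map $\cU f(r,y)=e^{-\rho r}f(y,e^r)$ is unitary from $L^2(\cS)$ onto $L^2(\R\times N)$. By \eqref{laplacian}, it carries $\mathcal D^2$ to $-\partial_r^2+e^r\cL_\mv+e^{2r}\cL_\z$. The spectral theorem identifies $L^2(N)$ with a space $L^2(\Omega)$ on which $\cL_\mv$ and $\cL_\z$ act as multiplication by functions $a,b\ge0$, with $a+b>0$ almost everywhere. Then $P_r$ is multiplication by $e^{-V(r)}$, and $\mathcal D^2$ is the direct integral over $\Omega$ of
\[
H=-\frac{d^2}{dr^2}+V(r),\qquad V(r)=ae^r+be^{2r}.
\]
(The two self-adjoint operators agree on $C_c^\infty(\cS)$, which is a core for $\Delta$.) Our estimates will use only the inequalities $0<V\le V^{(j)}\le2^jV$, so they are uniform on $\Omega$.

The potential $V$ is positive, decays exponentially at $-\infty$, and tends to infinity at $+\infty$. For such potentials the classical eigenfunction expansion reads as follows (see \cite{Ti,DS}). For $\lambda>0$, let $\psi_\lambda$ be the real solution of $H\psi=\lambda^2\psi$ that is positive and square integrable near $+\infty$, normalized so that
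\[
\psi_\lambda(r)=\phi_\lambda(r)+o(1)\quad(r\to-\infty),\qquad\phi_\lambda(r)=\sqrt{2/\pi}\cos(\lambda r+\theta_\lambda),
\]
for some real $\theta_\lambda$. Then $g\mapsto\int_0^\infty\psi_\lambda g(\lambda)\,d\lambda$ is unitary from $L^2(0,\infty)$ onto $L^2(\R)$, and it carries multiplication by $\lambda^2$ to $H$. We need no information on $\theta_\lambda$. Put
\[
\eta_\lambda=\psi_\lambda-e^{-V}\phi_\lambda,\qquad\zeta_\lambda=(H-\lambda^2)\eta_\lambda.
\]

\begin{lemma}\label{eigen}
For all $\lambda>0$ and all integers $j\ge0$,
\[
\|H^j\eta_\lambda\|_{L^2(\R)}\le C_j(1+\lambda)^{2j}\sqrt{\log(2+\lambda)},\qquad\|H^j\zeta_\lambda\|_{L^2(\R)}\le C_j(1+\lambda)^{2j+1}.
\]
\end{lemma}
\begin{proof}
We have $\zeta_\lambda=-e^{-V}\big[(V+V''-V'^2)\phi_\lambda+2V'\phi_\lambda'\big]$. Hence $|H^j\zeta_\lambda|\lesssim(1+\lambda)^{2j+1}Ve^{-V/2}$. Since $\int V^2e^{-V}\le\int V'Ve^{-V}=1$, the second bound follows. As $H\eta_\lambda=\lambda^2\eta_\lambda+\zeta_\lambda$, it remains to prove the first for $j=0$.

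The function $G=\psi_\lambda'^2+(\lambda^2-V)\psi_\lambda^2$ satisfies $G'=-V'\psi_\lambda^2\le0$ and $G(-\infty)=2\lambda^2/\pi$. By Caccioppoli's inequality, $\psi_\lambda'$ and $V^{1/2}\psi_\lambda$ are square integrable near $+\infty$, so $G(+\infty)=0$. Thus $G\le2\lambda^2/\pi$ and $\int V\psi_\lambda^2\le\int V'\psi_\lambda^2=2\lambda^2/\pi$. It follows that
\[
\psi_\lambda^2\le4/\pi\ \text{ on }\{V\le\lambda^2/2\},\qquad\int_{\{V>\lambda^2/2\}}\psi_\lambda^2\le4/\pi.
\]
The set $\{1\le V\le\lambda^2/2\}$ has length $O(\log(2+\lambda))$, and $\int_{\{V\ge1\}}e^{-2V}\le1$. So $\int_{\{V\ge1\}}\eta_\lambda^2\lesssim\log(2+\lambda)$.

The same bounds show that $|\psi_\lambda|$ has integral $O(1)$ over every unit interval. Therefore
\begin{align*}
|\psi_\lambda(r)-\phi_\lambda(r)|&=\Big|\int_{-\infty}^r\frac{\sin\lambda(r-r')}\lambda V(r')\psi_\lambda(r')\,dr'\Big|\\
&\le V(r)\int_{-\infty}^r(r-r')e^{r'-r}|\psi_\lambda(r')|\,dr'\lesssim V(r).
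\end{align*}
Hence $|\eta_\lambda|\lesssim V$, and $\int_{\{V\le1\}}\eta_\lambda^2\lesssim\int_{\{V\le1\}}VV'\le1$.
\end{proof}

Let $f$ have bounded spectrum, and write $\cU f=\int_0^\infty\psi_\lambda g(\lambda)\,d\lambda$ with $g\in L^2((0,\infty)\times\Omega)$. Define the $L^2(N)$-valued functions
\[
v(t,r)=\int_0^\infty\phi_\lambda(r)e^{it\lambda^2}g(\lambda)\,d\lambda,\qquad w(t,r)=\int_0^\infty\eta_\lambda(r)e^{it\lambda^2}g(\lambda)\,d\lambda.
\]
This gives the linear decomposition
\begin{equation}\label{decomp}
S_tf=\cM_tf+\cR_tf,\qquad\cM_tf=e^{it\rho^2}\cU^{-1}(P_rv),\quad\cR_tf=e^{it\rho^2}\cU^{-1}w.
\end{equation}
We define $\cM^*$, $\cM^{**}$ and $\cR^{**}$ in the same way as $S^*$ and $S^{**}$. All suprema may be taken over rational times.

\subsection{Boundedness of the two terms}

\begin{lemma}\label{main}
We have $\|\cM^*f\|_2\lesssim\|f\|_{H^{1/2}}$. Moreover, for $2<q\le4$,
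\[
\|\cM^{**}f\|_{L^{2,\infty}}+\|\cM^{**}f\|_q\lesssim\|f\|_{H^{1/4}}.
\]
\end{lemma}
\begin{proof}
The Fourier transform of $v(t,\cdot)$ in $r$ is a constant times $e^{it\lambda^2}e^{\pm i\theta_{|\lambda|}}g(|\lambda|)$ for $\pm\lambda>0$. So $v(t,\cdot,y)=\tilde S_t[v(0,\cdot,y)]$ for almost every $y\in N$, and
\begin{equation}\label{data}
\int_N\|v(0,\cdot,y)\|_{H^\alpha(\R)}^2dy\asymp\|f\|_{H^\alpha(\cS)}^2.
\end{equation}
Let $v^*(r,y)$ be the supremum of $|v(t,r,y)|$ over the relevant time interval. Because $p_r\ge0$, the corresponding maximal function of $\cM_tf$ is at most $e^{\rho r}F(r,y)$, where $F(r,\cdot)=v^*(r,\cdot)*p_r$.

For $q\ge2$, Young's inequality gives $\|P_r\|_{L^2\to L^q}\lesssim e^{-\rho r(1-2/q)}$. With Minkowski's inequality this yields
\[
\|e^{\rho r}F\|_{L^q(\cS)}\lesssim\Big(\int_\R\|v^*(r,\cdot)\|_{L^2(N)}^qdr\Big)^{1/q}\le\Big(\int_N\|v^*(\cdot,y)\|_{L^q(\R)}^2dy\Big)^{1/2}.
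\]
By \eqref{data}, the $L^2$ bound now follows from Lemma \ref{line}, and the $L^4$ bound from \eqref{KR}.

For the weak bound, put $G(y)=\|v^*(\cdot,y)\|_{L^4(\R)}$. The kernels $p_r$ with $0\le r\le1$ have a common majorant $C(1+|y|)^{-m}$, where $|y|$ is a homogeneous norm and $m$ is as large as we like. By dilation and Minkowski's inequality,
\[
\sup_{k\in\Z}\|F(\cdot,y)\|_{L^4(k,k+1)}\lesssim M_NG(y),
\]
where $M_N$ is the Hardy--Littlewood maximal operator of $N$. It is bounded on $L^2(N)$, see \cite{FS}. Apply Lemma \ref{weak} with $s=-r$ and integrate in $y$. This shows that the set $\{e^{\rho r}F>\tau\}\subset\cS$ has measure
\[
\lesssim\tau^{-2}\|M_NG\|_2^2\lesssim\tau^{-2}\|f\|_{H^{1/4}}^2.
\]
The case $2<q<4$ follows from $L^{2,\infty}\cap L^4\subset L^q$.
\end{proof}

\begin{lemma}\label{remainder}
Let $2\le q\le\infty$. Then $\|\cR^{**}\Pi_1f\|_q\lesssim\|f\|_2$. Let $\Lambda\ge2$, and suppose that
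\begin{equation}\label{hyp}
\Big\|\sup_{0\le t\le1/\Lambda}|S_th|\Big\|_{L^q(\cS)}\le B\|h\|_{(j,\Lambda)}\quad\text{for all }h\in H^\infty(\cS).
\end{equation}
Then $\|\cR^{**}\Pi_\Lambda f\|_q\le C_jB\sqrt{\log\Lambda}\,\|f\|_2$.
\end{lemma}
\begin{proof}
Minkowski's inequality, Sobolev embedding and Lemma \ref{eigen} give
\[
\|\cR^{**}\Pi_1f\|_q\le\int_0^2\|\cU^{-1}(\eta_\lambda g(\lambda))\|_q\,d\lambda\lesssim\int_0^2\|g(\lambda)\|_{L^2(\Omega)}d\lambda\lesssim\|f\|_2.
\]

Now let $u(t)=\cR_t\Pi_\Lambda f$ and $F=(i\partial_t-\Delta)u$. The formula for $F$ is that for $u$, with $\zeta_\lambda$ in place of $\eta_\lambda$. We apply Plancherel's theorem in $t$. The dual variable is $\lambda^2+\rho^2$, which produces a factor $1/\lambda\asymp1/\Lambda$. So Lemma \ref{eigen} gives
\begin{equation}\label{smoothing}
\int_\R\|u\|_{(j,\Lambda)}^2dt\lesssim\frac{\log\Lambda}\Lambda\|f\|_2^2,\qquad\int_\R\|F\|_{(j,\Lambda)}^2dt\lesssim\Lambda\|f\|_2^2.
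\end{equation}
Divide $\R$ into consecutive intervals $I_k$ of length $1/(2\Lambda)$. To estimate $u$ on $I_k$, start Duhamel's formula at a time in $I_{k-1}$ where $\|u\|_{(j,\Lambda)}^2$ does not exceed its mean over $I_{k-1}$. Then \eqref{hyp} and the Cauchy--Schwarz inequality give
\[
\Big\|\sup_{I_k}|u|\Big\|_q^2\lesssim B^2\int_{I_{k-1}\cup I_k}\Big(\Lambda\|u\|_{(j,\Lambda)}^2+\Lambda^{-1}\|F\|_{(j,\Lambda)}^2\Big)dt.
\]
Since $q\ge2$, we have $\|\sup_\R|u|\|_q^2\le\sum_k\|\sup_{I_k}|u|\|_q^2$. Now use \eqref{smoothing}.
\end{proof}

\subsection{Proof of Theorem \ref{general}}
Let $\beta_n<\beta<1$. By Lemma \ref{short}, \eqref{hyp} holds with $q=2$, $j=2$ and $B=C\Lambda^{\beta/2}$. Summing Lemma \ref{remainder} over $\Lambda$, with $\beta$ close to $\beta_n$, we get
\[
\|\cR^{**}f\|_{L^2(\cS)}\lesssim\|f\|_{H^\alpha},\qquad\alpha>\beta_n/2.
\]
Since $1/4<\beta_n/2<1/2$, this bound, \eqref{decomp} and Lemma \ref{main} prove (ii) and the sufficiency in (i). All the negative assertions follow from Theorem \ref{radial}.

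For (iii) we use a level set argument of Stein--Tomas type, as in \cite{Bo93}. Let $f=\Pi_\Lambda f$ with $\|f\|_2=1$. Let $Y$ be a subset of $\{S^{**}f>\tau\}$ of finite positive measure, and put $T=C_0\tau^{-4/n}$ with $C_0$ large. We claim that
\begin{equation}\label{level}
\tau^2|Y|\lesssim(T\Lambda^2)^\beta.
\end{equation}
By \eqref{infty}, $T\ge\Lambda^{-2}$. If $T\ge1/\Lambda$, then (ii) gives $\tau^2|Y|\lesssim\Lambda^\beta$, and \eqref{level} follows.

Suppose that $T<1/\Lambda$. Choose a measurable $t(x)$ with $|S_{t(x)}f(x)|>\tau$ on $Y$, and define
\[
\mathcal Th(x)=\one_Y(x)\,S_{t(x)}e^{\Delta/\Lambda^2}h(x).
\]
We have $f=e^{\Delta/\Lambda^2}h$ with $\|h\|_2\lesssim1$. So there is $G$ with $|G|=\one_Y$ and $\tau|Y|\lesssim\|\mathcal T^*G\|_2$. Let $G_k$ be the restriction of $G$ to $\{kT\le t(x)<(k+1)T\}$. Lemma \ref{short} gives $\|\mathcal T^*G_k\|_2^2\lesssim(T\Lambda^2)^\beta\|G_k\|_2^2$. The heat semigroup contracts $L^1$, so \eqref{dispersive} gives
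\[
|\langle\mathcal T^*G_k,\mathcal T^*G_l\rangle|\lesssim T^{-n/2}\|G_k\|_1\|G_l\|_1,\qquad|k-l|\ge2.
\]
Therefore
\[
\tau^2|Y|^2\le C(T\Lambda^2)^\beta|Y|+CC_0^{-n/2}\tau^2|Y|^2,
\]
with $C$ independent of $C_0$. For large $C_0$ the last term is absorbed, which proves \eqref{level}.

Put $q_0=2+4\beta/n$. Then \eqref{level} reads $\tau^{q_0}|Y|\lesssim\Lambda^{2\beta}=\Lambda^{q_0(n/2-n/q_0)}$, which is the hypothesis of Lemma \ref{interp}. As $\beta$ may be arbitrarily close to $\beta_n$, we obtain
\[
\|S^{**}f\|_{2n/(n-2\alpha)}\lesssim\|f\|_{H^\alpha},\qquad\alpha_n<\alpha<n/2.
\]
Since $\alpha_n>\beta_n/2$, the other exponents follow from (i), (ii) and \eqref{infty}, as at the end of Section 4. \qed

\subsection{Proof of Theorem \ref{transfer}}
By left invariance, the hypothesis holds on every ball. So $(q,\alpha)$ lies in the range of Theorem A. If $q>4$, this forces $\alpha>n/4>\alpha_n$, and Theorem \ref{general}(iii) applies.

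Let $2\le q\le4$. Since $\alpha\ge1/4$, Lemma \ref{main} handles $\cM^{**}$. By the group property, the hypothesis also holds for the time interval $[0,1]$. Cover $\cS$ by unit balls $B(x_k,1)$ whose doubles have bounded overlap. Let $\chi_k$ be the left translates of a fixed cutoff equal to $1$ on $B_1$ and supported in $B_2$. For $u=S_th$ we have $(i\partial_t-\Delta)(\chi_ku)=-[\Delta,\chi_k]u$. If $2j\ge\alpha$, Duhamel's formula and the hypothesis give
\[
\Big\|\sup_{0\le t\le1/\Lambda}|u|\Big\|_{L^q(B(x_k,1))}\lesssim\Lambda^\alpha\Big(\|\chi_kh\|_{(j,\Lambda)}+\int_0^{1/\Lambda}\|[\Delta,\chi_k]u\|_{(j,\Lambda)}dt\Big).
\]
The commutators have order one. So by \eqref{norm}, the $\ell^2$ norm in $k$ of the right side is $O(\Lambda^\alpha\|h\|_{(j+1,\Lambda)})$. As $\ell^2\subset\ell^q$, \eqref{hyp} holds with $B=C\Lambda^\alpha$ and with $j+1$ in place of $j$. Summing Lemma \ref{remainder} over $\Lambda$ gives $\|\cR^{**}f\|_q\lesssim\|f\|_{H^{\alpha'}}$. \qed

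\begin{remark}\label{final}
A lower bound on $\alpha$ is needed in Theorem \ref{general}(iii). Let $1/4\le\alpha<n/2$ and $q=2n/(n-2\alpha)$, and suppose that \eqref{global} holds for all data. In normal coordinates, test it on $f_\varepsilon(\zeta)=\chi(\zeta)g(\zeta/\varepsilon)$, where $g$ is a Schwartz function and $\chi$ is a cutoff equal to $1$ near $0$. By \eqref{norm}, $\|f_\varepsilon\|_{H^\alpha}\lesssim\varepsilon^{n/2-\alpha}\|g\|_{H^{2n}(\R^n)}$. By Duhamel's formula, $S_{\varepsilon^2t}f_\varepsilon(\varepsilon\,\cdot)\to\tilde S_tg$ in $L^2_{\rm loc}$ for each $t$. Fatou's lemma, applied to finite sets of times, gives
\[
\Big\|\sup_{t>0}|\tilde S_tg|\Big\|_{L^q(\R^n)}\lesssim\|g\|_{H^{2n}(\R^n)}.
\]
For $n\ge3$, Du, Kim, Wang and Zhang \cite{DKWZ} showed that such an estimate, even for $g$ with frequencies in the unit ball, requires $q\ge2+4/(n-1+m+n/m)$ for $m=1,\dots,n$. Equivalently,
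\[
\alpha\ge\max_{1\le m\le n}\frac{nm}{(n+m)(m+1)}.
\]
The right side exceeds $1/4$ and tends to $1$ as $n\to\infty$, while $\alpha_n<1$ for every $n$.
\end{remark}

\end{document}
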